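\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\St}{\mathrm{St}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
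\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\renewcommand{\thetheo}{\Alph{theo}}
\numberwithin{equation}{section}

\begin{document}

\title{Principal blocks and the distance from $\ell$-nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b$ be the largest degree of a $\QQ_\ell$-valued irreducible character of $\ell'$-degree in the principal $\ell$-block of a finite group $G$. Ruhstorfer and Schaeffer Fry, completing work of Lyons--Mart\'inez--Navarro--Tiep, showed that $b=1$ exactly when $G$ has a normal $\ell$-complement. We extend this to every value of $b$: the largest normal $\ell$-nilpotent subgroup of $G$ has index at most $b^{\log_2\log_2(2b)+C}$, for an absolute constant $C$. For each $\ell$, this is best possible up to the value of $C$. We go on to prove that, for large $n$, an index of at least $n!$ forces $b\geq\binom{n-1}{\lfloor (n-1)/2\rfloor}$, a bound that is attained whenever $n$ is a power of $\ell$.
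\end{abstract}

\maketitle

\section{Introduction}

Character degrees often measure how far a finite group is from having a given structure, and one would like to know how few characters such a measurement requires. For normal complements, the starting point is a theorem of Thompson \cite{Th70}: if a prime $\ell$ divides the degree of every nonlinear irreducible character of $G$, then $G$ is $\ell$-nilpotent, that is, it has a normal $\ell$-complement.

Isaacs and Smith \cite{IS76} showed that it is enough to examine the principal $\ell$-block $B_0(G)$. Navarro and Tiep \cite{NT10} showed that it is enough to examine the characters with values in $\QQ_\ell=\QQ(e^{2\pi i/\ell})$. Both restrictions can be imposed at once. Put
\[
b_\ell(G):=\max\{\chi(1)\mid \chi\in\Irr(B_0(G)),\ \ell\nmid\chi(1),\ \QQ(\chi)\subseteq\QQ_\ell\}.
\]
Then $G$ is $\ell$-nilpotent if and only if $b_\ell(G)=1$. Lyons--Mart\'inez--Navarro--Tiep \cite{LMNT} proved this for $\ell=2$ and reduced it to simple groups for odd $\ell$. The odd case was completed by Ruhstorfer and Schaeffer Fry \cite[Thm.~A]{RSF}.

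Our goal is to extend this theorem to all values of $b_\ell(G)$. Let $\OO_{\ell',\ell}(G)$ be the largest normal $\ell$-nilpotent subgroup of $G$. A character of $\ell'$-degree in $B_0(G)$ lies over a linear character of this subgroup, so $b_\ell(G)\leq |G:\OO_{\ell',\ell}(G)|$. We prove a bound in the opposite direction. All logarithms are to base $2$, and a constant is \emph{absolute} if it depends on neither $G$ nor $\ell$.

\begin{theo}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\ell$ be any prime, let $G$ be any finite group, and write $b=b_\ell(G)$. Then
\begin{enumerate}
\item $|G:\OO_{\ell',\ell}(G)|\leq b^{\,C+\log\log(2b)}$;
\item $|G:\OO_{\ell',\ell}(G)|\leq b^{\,C+\log k}$, where $k\geq5$ is the largest degree of an alternating composition factor of $G$ of order divisible by $\ell$, and $k=1$ if there is no such factor.
\end{enumerate}
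\end{theo}

The case $b=1$ is \cite[Thm.~A]{RSF} together with \cite[Thm.~D]{LMNT}. For each $\ell$, both bounds are best possible apart from the value of $C$, and no bound at all holds if $\QQ_\ell$ is replaced by a proper subfield (see Section \ref{sec:examples}). Part (2) gives:

\begin{cor}\label{cor:solv}
If $G$ is $\ell$-solvable, then $b_\ell(G)\leq|G:\OO_{\ell',\ell}(G)|\leq b_\ell(G)^C$.
\end{cor}

When the index is large, we can remove the constant $C$ and identify the extremal quotient. Write
\[
\beta(n):=\binom{n-1}{\lfloor (n-1)/2\rfloor}.
\]

\begin{theo}\label{thm:exact}
There is an absolute constant $n_0$ with the following property. Let $\ell$ be any prime and let $G$ be a finite group with $|G:\OO_{\ell',\ell}(G)|\geq n!$, where $n\geq n_0$. Then
\[
b_\ell(G)\geq\beta(n).
\]
If equality holds, then $n$ is a power of $\ell$ and $G/\OO_{\ell',\ell}(G)\cong\fS_n$. Conversely, $b_\ell(\fS_n)=\beta(n)$ whenever $n$ is a power of $\ell$.
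\end{theo}

These results are in the tradition of Gluck's theorem \cite{Gl85} that the index of the Fitting subgroup is polynomially bounded by the largest degree of \emph{all} irreducible characters. The exponent $4$ was obtained in \cite{CHMN}, and the exponent $2$ for solvable groups in \cite{Zh26}. For our much smaller set of characters no polynomial bound exists, and Theorem \ref{thm:exact} is closer in form to Collins' sharp version of Jordan's theorem \cite{Co07}. Other refinements of Thompson's theorem concern average degrees \cite{Hu17} and kernels \cite{MR21}. We know of no earlier bound for $|G:\OO_{\ell',\ell}(G)|$ in terms of $b_\ell(G)$.

The theorem of \cite{RSF} rests on finding, for each simple group $S$, one nontrivial character that extends well to the principal block of its stabilizer in $\Aut(S)$. We call such characters \emph{admissible} (Definition \ref{def:adm}) and write $d(S)$ for the largest degree of one. We need to know that $d(S)$ is large.

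\begin{theo}\label{thm:simple}
There are absolute constants $\gamma>0$ and $k_0\geq16$ such that the following hold for every prime $\ell$.
\begin{enumerate}
\item If $S$ is a nonabelian simple group, then $d(S)\geq|\Aut(S)|^\gamma$, unless $S\cong\fA_n$ with $n>k_0$ and $n\geq\ell$.
\item If $n>k_0$, then $d(\fA_n)\geq\frac34\beta(n)$. If moreover $n$ is not a power of $\ell$, then $d(\fA_n)>\beta(n)$.
\end{enumerate}
\end{theo}

We use the existence results of \cite{LMNT,RSF} as input, so we do not give an independent proof of the case $b=1$, and our results depend on the classification of finite simple groups. We have not computed $C$ or $n_0$, and we do not address the conjecture on arbitrary blocks in \cite[Conj.~F]{LMNT}.

Section \ref{sec:prelim} collects preliminaries. Section \ref{sec:classical} treats classical groups of large rank. Section \ref{sec:alt} treats alternating groups and completes the proof of Theorem \ref{thm:simple}. In Section \ref{sec:weights} we combine admissible characters from different layers of a group into a single character. Theorems \ref{thm:main} and \ref{thm:exact} are proved in Section \ref{sec:proofs}, which ends with examples.

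\section{Preliminaries}\label{sec:prelim}

Fix a prime $\ell$. We follow \cite{Na98} for blocks. Let $\cX(G)$ be the set of $\QQ_\ell$-valued irreducible characters of $G$ of $\ell'$-degree, and put $\cX_0(G):=\cX(G)\cap\Irr(B_0(G))$. Stabilizers are denoted by subscripts. The phrase ``sufficiently large'' always refers to an absolute bound. For $n\geq2$ we have
\begin{equation}\label{eq:beta}
2^{n-1}/n\leq\beta(n)\leq2^{n-1}\qquad\text{and}\qquad \tfrac32\,\beta(n)\leq\beta(n+1)\leq2\beta(n).
\end{equation}

\subsection{Principal blocks}

We use the following facts without further comment. Inflation preserves the principal block, so $b_\ell(G/K)\leq b_\ell(G)$ for $K\lhd G$. If $G/K$ is an $\ell$-group, then $B_0(G)$ is the only block covering $B_0(K)$. If $T\leq G$, $\psi\in\Irr(B_0(T))$ and $\Ind_T^G\psi$ is irreducible, then $\Ind_T^G\psi$ lies in $B_0(G)$ \cite[Cor.~6.2, Thm.~6.7]{Na98}.

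Congruences between character values are taken modulo a fixed maximal ideal of the algebraic integers containing $\ell$.

\begin{lemma}\label{lem:test}
Let $P\in\Syl_\ell(G)$ and let $\chi\in\Irr(G)$ have $\ell'$-degree. Then $\chi$ lies in $B_0(G)$ if and only if $\chi(x)\equiv\chi(1)$ for all $\ell$-regular $x\in\C_G(P)$.
\end{lemma}

\begin{proof}
The character $\chi$ lies in $B_0(G)$ if and only if $|x^G|\chi(x)/\chi(1)\equiv|x^G|$ for all $\ell$-regular $x$. Both sides vanish if $\ell$ divides $|x^G|$, and the remaining classes are those meeting $\C_G(P)$.
\end{proof}

\begin{theorem}[{\cite[Thm.~A]{LMNT}}]\label{thm:down}
Let $G$ be almost simple with socle $S$, and let $S\leq T\leq G$. If $\chi\in\Irr(B_0(G))$ restricts irreducibly to $S$, then $\Res^G_T\chi$ lies in $B_0(T)$.
\end{theorem}

\subsection{Admissible characters}

For $\ell\mid|S|$, the following is condition $(\star)$ of \cite[Def.~3.1]{LMNT} for the field $\QQ_\ell$.

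\begin{definition}\label{def:adm}
Let $S$ be a nonabelian simple group. A nontrivial $\theta\in\Irr(S)$ is \emph{admissible} if $\ell\nmid|\Aut(S):\Aut(S)_\theta|$ and $\theta$ has an extension $\hat\theta\in\cX(\Aut(S)_\theta)$, which is required to lie in the principal block if $\ell$ divides $|S|$. The largest degree of an admissible character is denoted by $d(S)$.
\end{definition}

If $S$ is of Lie type, then $\Aut(S)$ acts on the top rational homology of the Tits building. This affords a rational extension $\Sigma$ of the Steinberg character $\St_S$ to $\Aut(S)$; see \cite{Sc92}.

\begin{theorem}\label{thm:exists}
Every nonabelian simple group has an admissible character. In particular, $d(S)\geq2$.
\end{theorem}

\begin{proof}
Suppose that $\ell\mid|S|$. The case $\ell=2$ is in the proof of \cite[Thm.~D]{LMNT}. For odd $\ell$, the statement is \cite[Thm.~6.1]{RSF} together with \cite[Props.~3.6 and 3.7]{LMNT} and the verification for sporadic groups reported in \cite{LMNT}.

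Suppose that $\ell\nmid|S|$. If $S$ is of Lie type (and not the Tits group), take $\St_S$. Otherwise $\Aut(S)/S$ is a $2$-group, so a character that is admissible for the prime $2$ has a rational extension to $\Aut(S)$.
\end{proof}

\subsection{Linear groups and permutation groups}

We use the following theorem of Dolfi and Navarro \cite{DN09}. Suppose that $X$ has a nilpotent normal $\ell$-complement $K$ and acts faithfully and completely reducibly on a finite module of characteristic $\ell$. Then some vector $v$ fixed by a Sylow $\ell$-subgroup of $X$ satisfies $|K:K_v|^2\geq|K|$.

\begin{lemma}\label{lem:orbit}
Let $L$ be a finite group with $\OO_\ell(L)=1$, Fitting subgroup $K$ and solvable radical $J$. Let $M$ be a finite $\FF_\ell L$-module on which $K$ acts faithfully. Then there is $v\in M$ with $\ell\nmid|L:L_v|$ and $|J|\leq|J:J_v|^{13/2}$.
\end{lemma}

\begin{proof}
Let $Q\in\Syl_\ell(L)$, let $M_0$ be the socle of $M$ as a $KQ$-module, and put $K_0=\C_K(M_0)$. As $K$ is an $\ell'$-group, $M=\C_M(K_0)\oplus[M,K_0]$. The second summand is a $KQ$-submodule meeting $M_0$ trivially, so it is zero and $K_0=1$. Apply \cite{DN09} to the group induced by $KQ$ on $M_0$. This gives a vector $v$, fixed by a Sylow $\ell$-subgroup of $L$, with $|K|\leq|K:K_v|^2\leq|J:J_v|^2$.

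The group $J/K$ acts faithfully and completely reducibly on $K/\Phi(J)$. Hence $|J:K|\leq|K|^{9/4}$ by the P\'alfy--Wolf bound \cite[Thm.~3.5]{MW93}, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:index}
Let $n\geq10$ and let $Y\leq\fA_n$ have index less than $\beta(n)$. Then, for some $0\leq j<n/2$, the group $Y$ stabilizes a set of $j$ points and contains the alternating group on its complement. Moreover, $|\fA_n:Y|\geq3^j$.
\end{lemma}

\begin{proof}
The first statement is \cite[Thm.~5.2A]{DM96}. The only further possibility listed there for $n\geq10$ is the stabilizer of a partition into two halves, and this has index exactly $\beta(n)$. For the second statement, note that $\binom nj\geq\binom{2j+1}{j}\geq3^j$.
\end{proof}

\section{Large characters of classical groups in the principal block}\label{sec:classical}

In this section $\bH$ is a simple adjoint algebraic group of classical type in characteristic $p$, and $F$ is a Frobenius endomorphism defining it over $\FF_q$, where $q=p^f$. Put $H=\bH^F$ and $S=[H,H]$. The dual group $\bH^*$ is $\operatorname{SL}_N$, $\operatorname{Sp}_N$ or $\operatorname{Spin}_N$, and we write $H^*=(\bH^*)^F$. Eigenvalues refer to the natural $N$-dimensional module. \emph{We assume that $N\geq100$.} As usual, $\GL_N(-q)$ denotes the unitary group, and similarly for related groups.

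We have $A:=\Aut(S)=H\rtimes E$ with $E$ abelian, and $|A|\leq q^{2N^2}$. The group $E$ is generated by the standard field automorphism $F_p$ and, in the untwisted types $\mathrm A$ and $\mathrm D$, a graph automorphism of order $2$. In the twisted types $E=\langle F_p\rangle$ has order $2f$. We shall prove:

\begin{proposition}\label{prop:classical}
For every prime $\ell$, we have $d(S)\geq q^{N^2/32}$.
\end{proposition}

\subsection{Semisimple characters}

Since $\Z(\bH)$ is connected, each Lusztig series $\mathcal E(H,s)$ contains a unique semisimple character $\chi_s$, which depends only on the $\bH^*$-class of $s$. We recall some standard properties; see \cite{CE04,GM20} and \cite[Cor.~2.5]{NTT08}.
\begin{itemize}
\item $\chi_s(1)=|H^*:\C_{H^*}(s)|_{p'}$. If $D_H$ is Alvis--Curtis duality, then the characters $\xi_s=\pm D_H(\chi_s)$ are the constituents of the Gelfand--Graev character $\Gamma$, each with multiplicity one.
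\item A Galois automorphism raising the $|s|$-th roots of unity to their $j$-th powers sends $\chi_s$ to $\chi_{s^j}$.
\item $E$ permutes the $\chi_s$ according to the dual action on semisimple classes. Here $F_p$ sends the class of $s$ to that of $s^p$.
\item The characters of $H/S$ are the $\hat z$ with $z\in\Z(H^*)$, and $\hat z\chi_s=\chi_{zs}$. Thus $\Res^H_S\chi_s$ is irreducible if $zs$ is conjugate to $s$ only for $z=1$.
\end{itemize}

\begin{lemma}\label{lem:degree}
If no eigenspace of $s$ has dimension greater than $3N/4$, then $\chi_s(1)\geq q^{N^2/32}$.
\end{lemma}

\begin{proof}
Let $\varpi_1,\dots,\varpi_N$ be the weights on the natural module of a maximal torus containing $s$. At least $N^2/4$ ordered pairs $(i,j)$ satisfy $\varpi_i(s)\neq\varpi_j(s)$. After discarding at most $3N$ pairs, each difference $\varpi_i-\varpi_j$ is a root, and no root occurs more than twice. So at least $N^2/16-N$ positive roots are nontrivial on $s$.

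Let $\mathbf C$ be a connected reductive group over $\FF_q$ of rank $n$ with $m$ positive roots. Then $|\mathbf C^F|_{p'}=\prod_{i=1}^n|q^{d_i}-\zeta_i|$, where the $\zeta_i$ are roots of unity and $\sum d_i=m+n$. This number lies between $2^{-n}q^{m+n}$ and $(3/2)^nq^{m+n}$. Applying this to $\bH^*$ and $\C_{\bH^*}(s)$ gives $\chi_s(1)\geq3^{-N}q^{N^2/16-N}\geq q^{N^2/16-3N}\geq q^{N^2/32}$.
\end{proof}

By \cite[Thm.~C and Sec.~3.1]{RSF}, the duality $D_H$ lifts to an isometry $D_{HE_1}$ of $\mathbb Z\Irr(HE_1)$ for each $E_1\leq E$. These isometries commute with Galois automorphisms and with restriction from $HE_1$ to $HE_2$ for $E_2\leq E_1$. If $\ell\nmid p|E_1|$, then $D_{HE_1}$ comes from a derived equivalence, and so permutes the $\ell$-blocks. The next lemma adapts the argument of \cite[Sec.~4.2]{RSF} to the adjoint group.

\begin{lemma}\label{lem:extend}
Let $s\in H^*$ be semisimple and let $I=A_{\chi_s}$. Then $\chi_s$ has an extension to $I$ with the same field of values. If $\ell\neq p$ and $s$ is an $\ell$-element, then such an extension can be chosen in $B_0(I)$.
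\end{lemma}

\begin{proof}
Write $I=HE_s$ with $E_s\leq E$. We have $\Gamma=\Ind_U^H\psi$, where $U$ is the standard Sylow $p$-subgroup. We may take $\psi$ to be an additive character of $\FF_p$ applied to the sum of the traces of the simple root coordinates, so that $\psi$ is $E$-invariant. Extend $\psi$ to $\hat\psi\in\Irr(UE_s)$, trivially on $E_s$, and put $\hat\Gamma=\Ind_{UE_s}^I\hat\psi$. This character extends $\Gamma$.

For $j\in\FF_p^\times$, consider the element of the standard torus on which all simple roots take the value $j$. It lies in $H$, commutes with $E$, and conjugates $\hat\psi$ to $\hat\psi^{j}$ (or its inverse does). Hence $\hat\Gamma$ is rational.

As $\xi_s$ is $I$-invariant and has multiplicity one in $\Gamma$, exactly one constituent $\hat\xi_s$ of $\hat\Gamma$ lies over it, and $\hat\xi_s$ is an extension. By uniqueness, $\hat\xi_s$ has the same field of values as $\xi_s$. So $\hat\chi_s=\pm D_I(\hat\xi_s)$ extends $\chi_s$ and has the same field of values. The same construction in $I$, applied to $\xi_1$, gives a rational linear character $\hat\chi_1$ of $I/H$.

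Now let $s$ be an $\ell$-element. Let $E'$ be the Hall $\ell'$-subgroup of $E_s$, and put $I'=HE'$. The character $\Res^I_{I'}\hat\Gamma$ is induced from an $\ell'$-subgroup, so it is projective. Hence so is its part lying over the unipotent blocks of $H$. This part restricts on $H$ to the sum of the $\xi_t$ over the classes of $\ell$-elements $t$, which is a projective indecomposable character by \cite[Thm.~3.2]{Hi90}. It therefore belongs to a single block of $I'$.

Thus $\hat\xi_s$ and $\hat\xi_1$ restrict into the same block of $I'$. Applying $D_{I'}$, so do $\hat\chi_s$ and $\hat\chi_1$. Hence $\hat\chi_1\hat\chi_s$ lies over $B_0(I')$. As $I/I'$ is an $\ell$-group, it lies in $B_0(I)$.
\end{proof}

\subsection{The Steinberg character}

In linear and unitary groups with $\ell\mid q-\epsilon$, all semisimple characters of $\ell'$-degree in the principal block may be small, so we use the Steinberg character instead. The case where $N$ is a power of $\ell$ was considered in \cite[Sec.~5]{RSF} by a different method.

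\begin{lemma}\label{lem:steinberg}
Let $S=\PSL_N(\epsilon q)$ with $\epsilon=\pm1$, and let $\ell$ be an odd prime dividing $q-\epsilon$. Then $\St_S$ is admissible.
\end{lemma}

\begin{proof}
The Steinberg character of $H$ lies in $B_0(H)$ by \cite{FS82}. So there is a character $\mu$ of $A/H=E$ such that $\mu\Sigma$ lies in $B_0(A)$. Let $P\in\Syl_\ell(A)$, let $Z$ be the group of $\ell$-regular elements of $\C_A(P)$, and let $E_0$ be the image of $Z$ in $E$. Write $E^2$ for the group of squares in $E$.

It suffices to show that $\mu$ is trivial on $E_0\cap E^2$. Indeed, $\mu$ then agrees on $E_0$ with a character $\mu'$ of $E/E^2$, and the rational character $\mu'\Sigma$ lies in $B_0(A)$ by Lemma \ref{lem:test}.

Let $y\in E_0\cap E^2$, so that $y=F_p^j$ for some $j$. Let $u\in H$ be the image of a matrix with eigenvalues $\zeta,1,\dots,1$, where $\zeta$ has order $\ell$. The group $Z$ centralizes a Sylow $\ell$-subgroup of $H$, so $y$ fixes the $H$-class of $u$. Thus $u$ and $u^{p^j}$ are conjugate in $\bH$. Comparing eigenvalues up to a scalar, and using $N\geq3$, we obtain $p^j\equiv1\pmod\ell$.

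Suppose that $\epsilon=-1$. The only involution in $E$ is $F_p^f$, and $p^f\equiv-1\pmod\ell$. Hence $y$ has odd order. The complex conjugate $\bar\mu\Sigma$ also lies in $B_0(A)$, so Lemma \ref{lem:test} gives $\mu(y)^2\equiv1$. As $y$ is $\ell$-regular and of odd order, $\mu(y)=1$.

Suppose that $\epsilon=1$. Let $a$ be the order of $y$, which is prime to $\ell$. Then $\langle y\rangle$ is generated by $y_0=F_{p_0}$, where $p_0=p^{\gcd(j,f)}$. We have $p_0^a=q$ and $p_0\equiv1\pmod\ell$. Since $(q^i-1)/(p_0^i-1)\equiv a\pmod\ell$ for all $i\geq1$, the class size $|y_0^A|=|\PGL_N(q):\PGL_N(p_0)|$ is prime to $\ell$. Lemma \ref{lem:test} gives $\mu(y_0)\Sigma(y_0)\equiv\Sigma(1)$.

The automorphism $y_0$ preserves types in the building, and its fixed subcomplex is the building of $\PGL_N(p_0)$. By the Hopf trace formula, $\Sigma(y_0)=p_0^{N(N-1)/2}\equiv1$. Also $\Sigma(1)=q^{N(N-1)/2}\equiv1$. So $\mu(y_0)=1$, and hence $\mu(y)=1$.
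\end{proof}

\subsection{Proof of Proposition \ref{prop:classical}}

The Steinberg character has degree at least $q^{N^2/32}$. It is admissible if $\ell\nmid|S|$, and in the situation of Lemma \ref{lem:steinberg}. It is also admissible if $\ell=2\neq p$, because a rational character of odd degree lies in the principal $2$-block (see the proof of \cite[Thm.~D]{LMNT}). Two cases remain.

\smallskip
\emph{Case 1: $\ell=p$.} Put $r=3$ if $p\neq3$, and $r=5$ if $p=3$. Let $s\in\bH^*$ be an element of order $r$ having each primitive $r$-th root of unity as an eigenvalue of multiplicity $\lfloor N/6\rfloor$. The remaining eigenvalue $1$ has multiplicity greater than $\lfloor N/6\rfloor$ and at most $3N/4$.

These data determine the class of $s$, since $s$ has odd order and has the eigenvalue $1$. The class is therefore stable under graph automorphisms and under taking powers prime to $r$. In particular it is $F$-stable, and we may take $s\in H^*$. The character $\chi_s$ is rational and $A$-invariant.

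If $zs$ is conjugate to $s$ with $z\in\Z(H^*)$, then $z^r=1$. This forces $z=1$, either because $\Z(H^*)$ is a $2$-group or, in type $\mathrm A$, by the multiplicities of the eigenvalues. So $\theta=\Res^H_S\chi_s$ is irreducible of $p'$-degree, and by Lemma \ref{lem:extend} it has a rational extension to $A$. Every irreducible character of $S$ other than $\St_S$ lies in $B_0(S)$, and $B_0(A)$ is the only block covering $B_0(S)$ (see the proof of \cite[Prop.~3.6]{LMNT}). Hence $\theta$ is admissible, and Lemma \ref{lem:degree} applies.

\smallskip
\emph{Case 2: $\ell\neq p$ is an odd divisor of $|S|$, and $\ell\nmid q-\epsilon$ if $S=\PSL_N(\epsilon q)$.} Here $\ell\nmid|\Z(H^*)|$. We first find $s\in H^*$ of order $\ell$ that centralizes a Sylow $\ell$-subgroup and has no eigenspace of dimension greater than $N/2$. For this we may work in the corresponding general linear, unitary, symplectic or special orthogonal group.

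In type $\mathrm A$, let $e\geq2$ be the order of $\epsilon q$ modulo $\ell$, and put $w=\lfloor N/e\rfloor$ and $K=\GL_w((\epsilon q)^e)$. In the other types, let $e$ be the order of $q^2$ modulo $\ell$, and let $\delta=\pm1$ satisfy $q^e\equiv\delta\pmod\ell$. Put $w=\lfloor N/(2e)\rfloor$, except that $w$ is lowered by one if $N=2ew$ and the group is orthogonal of type $-\delta^w$. Put $K=\GL_w(\delta q^e)$.

In each case the order formulas show that $w\geq1$ and that the naturally embedded subgroup $K$ has index prime to $\ell$. Let $s$ be a central element of $K$ of order $\ell$. Its nontrivial eigenvalues have multiplicity $w\leq N/2$. Its fixed space has dimension $N-ew\leq e$ in type $\mathrm A$, and $N-2ew\leq2e$ otherwise. In both cases this is at most $N/2$.

Now $\chi_s\in\cX(H)$. For $1\neq z\in\Z(H^*)$, the element $zs$ is not an $\ell$-element. It follows that $\theta=\Res^H_S\chi_s$ is irreducible and that $A_\theta=A_{\chi_s}$. The automorphism $F_p^{\ell-1}$ fixes $\chi_s$, so $|A:A_\theta|$ divides $2(\ell-1)$. By Lemma \ref{lem:extend}, $\theta$ is admissible, and again Lemma \ref{lem:degree} applies. \qed

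\section{Alternating groups and the proof of Theorem \ref{thm:simple}}\label{sec:alt}

Let $n$ be sufficiently large. For a partition $\lambda$, let $f^\lambda$ be the degree of the character $\chi^\lambda$ of the symmetric group. Suppose that $\lambda\vdash n$ is not self-conjugate, that $\ell\nmid f^\lambda$ and, if $\ell\leq n$, that $\lambda$ has the same $\ell$-core as $(n)$. Then the restriction of $\chi^\lambda$ to $\fA_n$ is admissible.

\begin{lemma}\label{lem:altcoprime}
If $n$ is sufficiently large and $\ell>n$, then $d(\fA_n)\geq(n!)^{1/3}>\beta(n)$.
\end{lemma}

\begin{proof}
There are fewer than $2^n$ partitions of $n-1$, so one of them, say $\mu$, has $(f^\mu)^2\geq(n-1)!/2^n$. Add a box to the first row or to the first column of $\mu$. At least one of the two resulting partitions $\lambda$ is not self-conjugate, and $f^\lambda\geq f^\mu$.
\end{proof}

\begin{lemma}\label{lem:alt}
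If $n$ is sufficiently large and $\ell\leq n$, then $d(\fA_n)\geq\frac34\beta(n)$. If moreover $n$ is not a power of $\ell$, then $d(\fA_n)>\beta(n)$.
\end{lemma}

\begin{proof}
Let $h$ be the largest power of $\ell$ not exceeding $n$, and write $n=ah+m$ with $1\leq a<\ell$ and $0\leq m<h$. Then $h>\sqrt n$, so $h$ is large as well. By Macdonald's description of the characters of $\ell'$-degree \cite{Ma71}, every $\lambda\vdash n$ with $h$-core $(m)$ satisfies $\ell\nmid f^\lambda$. Such a partition also has the same $\ell$-core as $(n)$. It remains to choose one that is not self-conjugate and has large degree.

\smallskip
\emph{Case 1: $n=h$.} Take $\lambda=(n-y,1^y)$ with $y=\lfloor n/2\rfloor-1$. Then $f^\lambda=\binom{n-1}{y}$. This equals $\beta(n)$ for even $n$ and $\frac{n-1}{n+1}\beta(n)$ for odd $n$.

\smallskip
\emph{Case 2: $a\geq3$.} Take $\lambda=(h+m,h^{a-1})$, which is not self-conjugate since $a<h$. Write $a=a_1+\dots+a_u$ with all $a_i\in\{3,4,5\}$. Counting the standard tableaux that are filled in one block of rows at a time gives $f^\lambda\geq\prod_if^{(h^{a_i})}$. By the hook formula,
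\[
f^{(h^j)}=(jh)!\prod_{i=0}^{j-1}\frac{i!}{(h+i)!},
\]
whose $(jh)$-th root tends to $j$ as $h\to\infty$. Hence $f^\lambda\geq(2.9)^{ah}\geq(2.9)^{3n/4}>2^n$.

\smallskip
\emph{Case 3: $a\leq2$ and $n\neq h$.} Put $M=n-h$, so that $1\leq M<2n/3$. Choose $x\in\{\lfloor h/2\rfloor-1,\lfloor h/2\rfloor\}$ with $x\neq M$, and put $y=h-1-x$. Take
\[
\lambda=(x,M+1,1^y)\ \text{ if }x>M,\qquad\lambda=(M,x+1,1^y)\ \text{ if }x<M.
\]
In both cases $\lambda$ arises from $(M)$ by adding a rim $h$-hook, so its $h$-core is $(m)$. Its second column has length $2$. So $\lambda$ could be self-conjugate only if $M=1$ and $x=y+2$, whereas $x<y+2$. In both cases the hook formula gives
\[
f^\lambda=\binom nM\binom{h-1}{y}\frac{|x-M|}{M+1+y}.
\]
We have $\binom{h-1}{y}\geq\frac12\beta(h)\geq2^{-M-1}\beta(n)$ by \eqref{eq:beta}, and $M+1+y\leq n$. Therefore
\[
\frac{f^\lambda}{\beta(n)}\geq\binom nM2^{-M}\,\frac{|x-M|}{2n}.
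\]
For $M=1$, the right-hand side is $(x-1)/4>1$. For $2\leq M\leq2n/3$, it suffices to check that $\binom nM2^{-M}>2n$. This sequence is log-concave in $M$, so only the endpoints matter. At $M=2$ it equals $n(n-1)/8$, and at $M=\lfloor2n/3\rfloor$ it equals $(27/16)^{n/3}$ up to a factor polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Choose $k_0\geq16$ so that Lemmas \ref{lem:altcoprime} and \ref{lem:alt} hold for $n>k_0$. This proves (2), and it proves (1) for $\fA_n$ with $k_0<n<\ell$. For the classical groups of Section \ref{sec:classical}, Proposition \ref{prop:classical} gives $d(S)\geq|\Aut(S)|^{1/64}$.

The remaining groups of Lie type have bounded rank, so $|\Aut(S)|$ is at most a fixed power of the field size $q$. By \cite{LS74}, all their nontrivial irreducible characters have degree at least $(q-1)/2$, apart from finitely many groups. So (1) follows for them from Theorem \ref{thm:exists}. Only finitely many simple groups are now left. They satisfy $d(S)\geq2$ for every $\ell$, and we decrease $\gamma$ to accommodate them.
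\end{proof}

\section{Weights and characters above the socle}\label{sec:weights}

Fix $k_0$ and $\gamma$ as in Theorem \ref{thm:simple}, and put $c=k_0$. Call a simple group \emph{large} if it is isomorphic to $\fA_n$ with $n>k_0$. If the large composition factors of a group $X$ are $\fA_{k_1},\dots,\fA_{k_t}$, with multiplicities, we put
\[
\pi(X):=k_1!\cdots k_t!\qquad\text{and}\qquad\nu(X):=|X|/\pi(X).
\]
Both functions are multiplicative in extensions. The next lemma is a variant of a bound of Babai--Cameron--P\'alfy \cite{BCP82}.

\begin{lemma}\label{lem:perm}
If $Y\leq\fS_m$ has $u$ orbits, then $\nu(Y)\leq c^{m-u}$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $Y$ is intransitive, apply the inductive hypothesis to the group induced on one orbit and to the kernel of that action. The kernel has at least $u-1$ orbits on the remaining points, so the bound follows.

If $Y$ is transitive with a system of $j$ blocks, where $1<j<m$, let $K$ be the kernel of the action on blocks. Then $\nu(K)\leq c^{m-j}$ by the intransitive case, and $\nu(Y/K)\leq c^{j-1}$.

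Let $Y$ be primitive. If $m\leq k_0$, then $|Y|\leq m!\leq c^{m-1}$. If $m>k_0$, then either $Y\geq\fA_m$ and $\nu(Y)\leq1$, or $|Y|<4^m\leq c^{m-1}$ by \cite{PS80}.
\end{proof}

\subsection{Weights}

\begin{definition}
Let $\omega$ assign a real number $\omega(S)\geq1$ to each isomorphism type of simple group, with $\omega(S)=1$ for abelian $S$. Extend $\omega$ to all finite groups by taking the product over the composition factors. We call $\omega$ a \emph{weight} if every nonabelian simple group $S$ satisfies
\[
\omega(S)\leq d(S)\qquad\text{and}\qquad\omega(S)\leq|S:Y|\,\omega(Y)\ \text{ for all }Y\leq S.
\]
\end{definition}

For $K\lhd X$ and $Y\leq X$ we have $|X:Y|=|K:Y\cap K|\,|X/K:YK/K|$. By induction, every weight therefore satisfies
\begin{equation}\label{eq:weight}
\omega(X)\leq|X:Y|\,\omega(Y)\qquad\text{for all finite groups }Y\leq X.
\end{equation}

Define $\varphi(n)=1$ for $n\leq k_0$, and
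\[
\varphi(n)=\min\{3^{n-k_0},\tfrac34\beta(n)\}\qquad\text{for }n>k_0.
\]
By \eqref{eq:beta}, $\varphi(n+1)\leq3\varphi(n)$ for all $n$. Also $\varphi(n)\geq3$ for $n>k_0$, and $\varphi(n)=\frac34\beta(n)$ for $n\geq3k_0$.

\begin{lemma}\label{lem:weights}
There is an absolute constant $\kappa>0$ such that the following are weights, each taking the value $1$ on the simple groups not mentioned:
\[
\omega_1(\fA_n)=\varphi(n)\ \text{ for }n>k_0,\qquad\qquad\omega_2(\fA_n)=(n!)^\kappa\ \text{ for }k_0<n<\ell.
\]
\end{lemma}

\begin{proof}
Theorem \ref{thm:simple} gives $\omega_i(S)\leq d(S)$, provided that $\kappa\leq\gamma$. Let $n>k_0$, and let $Y<\fA_n$ have index $m\geq2$.

Consider $\omega_1$. If $m\geq\beta(n)$, then $\varphi(n)\leq m$. Otherwise take $j$ as in Lemma \ref{lem:index}. Then $\fA_{n-j}\lhd Y$, so $m\,\omega_1(Y)\geq3^j\varphi(n-j)\geq\varphi(n)$.

Consider $\omega_2$, with $n<\ell$. If $m\geq\beta(n)$, we use the bound $\nu(Y)\leq c^n$ from Lemma \ref{lem:perm}. Otherwise $Y$ induces an alternating or symmetric group on $n-j$ points, with kernel contained in $\fS_j$. Then $\nu(Y)\leq k_0!\,c^j$, while $m\geq3^j$. In both cases $\nu(Y)\leq m^{C_1}$ for an absolute constant $C_1$. Hence
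\[
\omega_2(\fA_n)/\omega_2(Y)=(n!/\pi(Y))^\kappa=(2m\,\nu(Y))^\kappa\leq m
\]
as soon as $\kappa\leq1/(C_1+2)$.
\end{proof}

\subsection{Combining admissible characters}

The following refines the construction in \cite[Prop.~3.2]{LMNT}. We treat the whole socle at once and multiply by a character of the group permuting its factors. This last character is not required to lie in a principal block, and that is what allows the induction.

\begin{proposition}\label{prop:socle}
Let $\omega$ be a weight and let $X$ be a finite group with solvable radical $R$. Let $M/R=S_1\times\dots\times S_m$ be the socle of $X/R$, with the $S_i$ simple. Then there is $\chi\in\cX(X)$ with $R\leq\ker\chi$ and
\[
\chi(1)\geq d(S_1)\cdots d(S_m)\,\omega(X/M)\geq\omega(X).
\]
If $\OO_{\ell'}(X)=1$, then $\chi$ can be chosen in $B_0(X)$.
\end{proposition}

\begin{proof}
We use induction on $|X|$. If $X=R$, take $\chi=1_X$. Otherwise, write bars for images modulo $R$, so that $\bar X\leq\Aut(\bar M)$. Let $W$ be the kernel of the action of $X$ on $\{S_1,\dots,S_m\}$. Then $W/M$ is solvable, because outer automorphism groups of simple groups are solvable.

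For each isomorphism type $S$ among the $S_i$, fix an admissible character $\theta_S$ of degree $d(S)$, with extension $\hat\theta_S$. Consider the characters $\theta_1\times\dots\times\theta_m$ of $\bar M$ in which each $\theta_i$ corresponds to $\theta_S$ under some isomorphism $S_i\cong S$. They are permuted by $X$, and their number is prime to $\ell$. So one of them, say $\theta$, is fixed by some $P\in\Syl_\ell(X)$. Put $T=X_\theta$.

Using the chosen isomorphisms, $\Aut(\bar M)_\theta$ is a direct product of wreath products of the groups $\Aut(S)_{\theta_S}$ with symmetric groups. The standard extension of $\theta$ to this group equals $\hat\theta_1\times\dots\times\hat\theta_m$ on the base group, and all its values are products of values of the $\hat\theta_S$. It gives a character $\hat\theta\in\cX(T)$ extending $\theta$.

By induction there is $\eta\in\cX(T/(T\cap W))$ with $\eta(1)\geq\omega(TW/W)$. By Gallagher's theorem and the Clifford correspondence, $\chi=\Ind_T^X(\hat\theta\eta)$ is irreducible. It lies in $\cX(X)$, and \eqref{eq:weight} gives
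\[
\chi(1)\geq\theta(1)\,|X:TW|\,\omega(TW/W)\geq\theta(1)\,\omega(X/W)=\theta(1)\,\omega(X/M).
\]

Now suppose that $\OO_{\ell'}(X)=1$. It suffices to show that $\hat\theta\eta$ lies in $B_0(T)$, and we use Lemma \ref{lem:test}. Let $x\in\C_T(P)$ be $\ell$-regular. Let $L_1,\dots,L_u$ be the components of $X$, and number the $S_i$ so that $\bar L_i=S_i$ for $i\leq u$. Since $\OO_{\ell'}(X)=1$, these $S_i$ have order divisible by $\ell$. The element $x$ centralizes $\bar P\cap S_i\neq1$, so it normalizes $S_i$ and $L_i$ for $i\leq u$. Thus $x$ lies in the normal subgroup
\[
K=\C_X(\OO_\ell(X))\cap\bigcap_{i\leq u}\operatorname{N}_X(L_i).
\]
The generalized Fitting subgroup $\OO_\ell(X)L_1\cdots L_u$ contains its centralizer. Hence $K/L_1\cdots L_u$ is solvable. It follows that the normal subgroups $\bar K$ and $S_{u+1}\times\dots\times S_m$ of $\bar X$ meet trivially, and so they commute.

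We conclude that $x\in W$, whence $\eta(x)=\eta(1)$. Moreover $\hat\theta(x)=\prod_i\hat\theta_i(x_i)$, where $x_i$ is the automorphism of $S_i$ induced by $x$, and $x_i=1$ for $i>u$. Let $i\leq u$. By Theorem \ref{thm:down}, $\hat\theta_i$ restricts into the principal block of $S_i\langle x_i\rangle$. The element $x_i$ centralizes the Sylow $\ell$-subgroup $\bar P\cap S_i$ of this group, so $\hat\theta_i(x_i)\equiv\theta_i(1)$ by Lemma \ref{lem:test}. Therefore $(\hat\theta\eta)(x)\equiv(\hat\theta\eta)(1)$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:exact}}\label{sec:proofs}

Let $G$ be a finite group and $b=b_\ell(G)$. Let $\fA_{k_1},\dots,\fA_{k_t}$ be the large composition factors of $G/\OO_{\ell'}(G)$, with $k_1\geq\dots\geq k_t$. Put
\[
\rho:=\frac{b}{\varphi(k_1)\cdots\varphi(k_t)}.
\]
Proposition \ref{prop:socle}, applied to $G/\OO_{\ell'}(G)$ with the two weights of Lemma \ref{lem:weights}, shows that
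\begin{equation}\label{eq:two}
\rho\geq1\qquad\text{and}\qquad\prod_{k_i<\ell}k_i!\leq b^{1/\kappa}.
\end{equation}
Both theorems come from the next inequality. It says that the part of $G/\OO_{\ell',\ell}(G)$ not accounted for by the large factors is controlled by $\rho$. Our treatment of the solvable radical follows Gluck's strategy \cite{Gl85}.

\begin{proposition}\label{prop:master}
There is an absolute constant $C_0$ such that
\[
|G:\OO_{\ell',\ell}(G)|\leq c^{\max\{t-1,0\}}\,k_1!\cdots k_t!\;\rho^{\,C_0}.
\]
If $t=1$ and $\rho<2$, then $G/\OO_{\ell',\ell}(G)$ is isomorphic to $\fA_{k_1}$ or $\fS_{k_1}$, and $b\geq d(\fA_{k_1})$.
\end{proposition}

\begin{proof}
Factor out $\OO_{\ell'}(G)$, and then the Frattini subgroup, which is an $\ell$-group. By the Frattini argument, the second step creates no normal $\ell'$-subgroup. These steps do not increase $b$, and they change neither $G/\OO_{\ell',\ell}(G)$ nor the $k_i$. So we may assume that $\OO_{\ell'}(G)=\Phi(G)=1$. Then $V=\OO_\ell(G)=\OO_{\ell',\ell}(G)$ is elementary abelian and has a complement $L$, by Gasch\"utz's theorem. Define $R$, $M$, $S_1,\dots,S_m$ and $W$ as in Proposition \ref{prop:socle} and its proof, with $X=G$. Note that $\rho=b/\omega_1(G)$.

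\smallskip
\emph{Step 1: the radical.} We have $\OO_\ell(L)=1$. The Fitting subgroup of $L$ acts faithfully on $V$, since its centralizer of $V$ is a normal $\ell'$-subgroup of $G$. It therefore acts faithfully on $\Irr(V)$. Lemma \ref{lem:orbit} gives $v\in\Irr(V)$ with
\[
\ell\nmid|G:G_v|\qquad\text{and}\qquad|R:V|\leq|R:R_v|^{13/2}.
\]
The group $\OO_{\ell'}(G_v)$ centralizes $V$, and $\C_G(V)\leq G_v$. Hence $\OO_{\ell'}(G_v)\leq\OO_{\ell'}(\C_G(V))=1$. By Proposition \ref{prop:socle}, there is $\psi\in\cX_0(G_v)$ with $V\leq\ker\psi$ and $\psi(1)\geq\omega_1(G_v)$.

Extend $v$ to a linear character $\hat v$ of $G_v=V\rtimes L_v$ that is trivial on $L_v$. Its order divides $\ell$, so $\hat v\psi\in\cX_0(G_v)$. This character lies over $v$, so it induces to an element of $\cX_0(G)$. As $R$ is solvable, $\omega_1(G_v)=\omega_1(G_vR)$. Using \eqref{eq:weight}, we obtain
\[
b\geq|G:G_v|\,\omega_1(G_v)=|R:R_v|\,|G:G_vR|\,\omega_1(G_vR)\geq|R:R_v|\,\omega_1(G).
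\]
Thus $|R:R_v|\leq\rho$. It follows that $|R:V|\leq\rho^{13/2}$, and that $R=V$ if $\rho<2$.

\smallskip
\emph{Step 2: the quotient by the radical.} Let $\mathcal I$ be the set of those $i$ for which $S_i$ is not large. Since $d(S_i)\geq\omega_1(S_i)$ for all $i$, Proposition \ref{prop:socle} gives
\[
2^{|\mathcal I|}\leq\prod_{i\in\mathcal I}d(S_i)\leq\rho.
\]
The group $W/R$ lies between $\prod S_i$ and $\prod\Aut(S_i)$. By Theorem \ref{thm:simple}(1),
\[
\nu(W/R)\leq\prod_{i\in\mathcal I}|\Aut(S_i)|\leq\rho^{1/\gamma}.
\]
The group $G/W$ embeds in $\fS_m$, where $m\leq t+|\mathcal I|\leq t+\log\rho$. By Lemma \ref{lem:perm},
\[
\nu(G/W)\leq c^{\max\{t-1,0\}}\rho^{\log c}.
\]

Since $|G:V|=\pi(G)\,|R:V|\,\nu(W/R)\,\nu(G/W)$, the inequality holds with $C_0=13/2+1/\gamma+\log c$.

If $t=1$ and $\rho<2$, then $R=V$ and $\mathcal I=\emptyset$. So $G/V$ has trivial solvable radical and socle $\fA_{k_1}$. The bound $b\geq d(\fA_{k_1})$ is given by Proposition \ref{prop:socle}.
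\end{proof}

We need two numerical estimates. For sufficiently large $j$ we have $\varphi(j)\geq2^j/(3j)$. By Stirling's formula it follows that, for such $j$,
\[
\varphi(j)^{\log j-1}\geq(j/2)^j(3j)^{-\log j}\geq c\cdot j!.
\]
Recall also that $\varphi(j)\geq3$ for all $j>k_0$. So there is an absolute constant $C_2\geq C_0$ such that, with $g(j):=\max\{C_2,\log j-1\}$,
\begin{equation}\label{eq:num}
c\cdot j!\leq\varphi(j)^{g(j)}\qquad\text{and}\qquad j\leq C_2\log\varphi(j)\qquad\text{for all }j>k_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We bound each factor in Proposition \ref{prop:master}. We have $\rho\leq b$. Since $3^t\leq b$, also $c^t\leq b^{\log c}$. The product of the $k_i!$ with $k_i<\ell$ is at most $b^{1/\kappa}$, by \eqref{eq:two}. The remaining $k_i$ are at most $k$. By \eqref{eq:num}, the product of their factorials is at most $b^{g(k)}\leq b^{C_2+\log k}$. This proves (2).

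If $k>k_0$, then $k$ is one of the $k_i$. Hence $\varphi(k)\leq b$, and $k\leq C_2\log b$ by \eqref{eq:num}. So (1) follows from (2) after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $n$ is a power of $\ell$, then the characters of $\fS_n$ of $\ell'$-degree are those labelled by hooks \cite{Ma71}. They are rational, lie in the principal block, and have degrees $\binom{n-1}{y}$. So $b_\ell(\fS_n)=\beta(n)$.

Now let $n$ be sufficiently large, and suppose that
\[
|G:\OO_{\ell',\ell}(G)|\geq n!\qquad\text{and}\qquad b\leq\beta(n).
\]
We must show that $n$ is a power of $\ell$, that $G/\OO_{\ell',\ell}(G)\cong\fS_n$, and that $b=\beta(n)$. Put $k_i=1$ for $i>t$.

By Proposition \ref{prop:master} and \eqref{eq:num},
\[
(n/3)^n\leq n!\leq b^{g(k_1)}\leq2^{n\,g(k_1)}.
\]
Thus $g(k_1)\geq\log(n/3)$, which forces $k_1\geq2n/3$. In particular $t\geq1$ and $\varphi(k_1)=\frac34\beta(k_1)$. Since $\varphi(k_1)\leq b\leq\beta(n)$ and $\frac34\beta(n+1)>\beta(n)$, we have $k_1\leq n$. Put $j=n-k_1$ and
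\[
b':=\frac{b}{\varphi(k_1)}=\rho\,\varphi(k_2)\cdots\varphi(k_t).
\]
By \eqref{eq:beta}, $b'\leq\frac43\cdot2^j\leq2^{j+1/2}$. Apply Proposition \ref{prop:master} again, this time using \eqref{eq:num} only for $k_2,\dots,k_t$. We obtain $k_1^{\,j}\,k_1!\leq n!\leq k_1!\,(b')^{g(k_2)}$, and so
\begin{equation}\label{eq:gap}
j\log k_1\leq(j+\tfrac12)\,g(k_2).
\end{equation}

We use \eqref{eq:gap} twice. First, $g(k_2)\leq g(k_1)=\log k_1-1$, which gives $j+\frac12\leq\frac12\log k_1$. Hence $\varphi(k_2)\leq b'\leq\sqrt{k_1}$. By \eqref{eq:num}, either $k_2=1$ or $k_2\leq C_2\log k_1$. As $k_1$ is large, it follows that $g(k_2)\leq\frac12\log k_1$. Now \eqref{eq:gap} gives $j\leq\frac12(j+\frac12)$, so $j=0$.

Thus $k_1=n$ and $b'\leq4/3$. It follows that $t=1$ and $\rho<2$. By Proposition \ref{prop:master} and the assumption on the index, $G/\OO_{\ell',\ell}(G)\cong\fS_n$ and $d(\fA_n)\leq b\leq\beta(n)$. By Theorem \ref{thm:simple}(2), $n$ is a power of $\ell$. Finally, $b\geq b_\ell(\fS_n)=\beta(n)$.
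\end{proof}

\subsection{Examples}\label{sec:examples}

We finish by showing in which respects the results cannot be improved.

\begin{example}
Let $k\geq5$ be a power of $\ell$, and let $G$ be a direct product of $u$ copies of $\fS_k$. Then $\OO_{\ell',\ell}(G)=1$ and $b_\ell(G)=\beta(k)^u\leq2^{ku}$, while $|G|\geq(k/4)^{ku}$. So $|G|\geq b_\ell(G)^{\log k-2}$, and the term $\log k$ in Theorem \ref{thm:main}(2) is needed.

For Theorem \ref{thm:main}(1), fix $\ell$ and let $b$ be any large integer. Write $n=\lfloor\log b\rfloor=\sum_ia_i\ell^i$ with $0\leq a_i<\ell$, and put
\[
G=\prod_{\ell^i\geq5}(\fS_{\ell^i})^{a_i}.
\]
Then $\OO_{\ell',\ell}(G)=1$ and $b_\ell(G)\leq2^n\leq b$. Since $\sum_ia_i\ell^i\log(n/\ell^i)=O_\ell(n)$, we have $\log|G|\geq n\log n-O_\ell(n)$. Therefore, for each prime $\ell$,
\[
\max\{|G:\OO_{\ell',\ell}(G)|\mid b_\ell(G)\leq b\}=b^{\,\log\log b+O_\ell(1)}\qquad\text{as }b\to\infty.
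\]
\end{example}

\begin{example}
Some lower bound on $n$ is needed in Theorem \ref{thm:exact}, since $b_2(\fS_5)=5<6=\beta(5)$.
\end{example}

\begin{example}
Let $\ell$ be odd and let $r>\ell$ be prime. Let $V$ be a finite field of characteristic $\ell$ whose multiplicative group has a subgroup $K$ of order $r$, and put $G=V\rtimes K$. Every nonlinear irreducible character of $G$ is induced from $V$. Its field of values is exactly $\QQ_\ell$, because $K\cap\FF_\ell^\times=1$. So all irreducible characters with values in a proper subfield of $\QQ_\ell$ are linear, while $|G:\OO_{\ell',\ell}(G)|=r$ can be arbitrarily large.
\end{example}

\end{document}
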